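\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Wiener functionals and local times beyond Young regularity]{Wiener functionals and local times beyond Young regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find the exact regularity under which the second-order term of the functional It\^o formula is a space-time integral of the vertical gradient against local time. Suppose that the rectangular increments of the gradient are bounded by $C|t-s|^a|x-y|^b$. Le\~ao, Ohashi and Simas obtained the formula by two-parameter Young integration when $a/2+b>1$. We prove it when $2a+b>1$, and more generally under a summability condition on a parabolic modulus of variation. The occupation time integrals of the imbedded random walks then converge uniformly in probability. A version of the formula holds for every continuous semimartingale. The condition is optimal: for each regular non-summable modulus, and on the line $2a+b=1$, we construct a functional for which the two sides of the formula differ by $t$ almost surely.
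\end{abstract}

\maketitle

\section{Introduction}

The functional It\^o calculus of Dupire \cite{dupire} and Cont and Fourni\'e \cite{cont} describes a non-anticipative functional $F$ of a semimartingale through one horizontal and two vertical derivatives. For functions of time and of the current state, the second derivative can be traded for an integral against local time or for a quadratic covariation. See Bouleau and Yor \cite{BY}, F\"ollmer, Protter and Shiryaev \cite{FPS}, Eisenbaum \cite{eisenbaum}, Feng and Zhao \cite{feng}, Wilson \cite{wilson} and, for a recent pathwise treatment, Ananova and Cont \cite{AC}. In the Brownian case, time reversal allows one to integrate deterministic functions with no smoothness at all \cite{eisenbaum}.

For a path-dependent functional the integrand is random, and it is not adapted to the reversed filtration. It is obtained from
\[
G^c(t,x):=\nabla_xF_t(\bt(c_t,x)),
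\]
where $\bt(c_t,x)$ is the path which follows $c$ before time $t$ and takes the value $x$ at time $t$. Within their weak functional calculus \cite{LOS}, Le\~ao, Ohashi and Simas \cite{LOS1} write the drift of a weakly differentiable functional of a Brownian motion $B$ as the limit of a horizontal term and an occupation time integral, both computed along an imbedded random walk. Their Theorem 5.1 identifies the limit and gives
\begin{equation}\label{intro1}
F_t(B_t)=F_0(B_0)+\int_0^t\mathcal DF(s)\,dB(s)+\int_0^t\mathcal D^hF(s)\,ds-\frac12\int_0^t\!\!\int_\R G^B(s,x)\,d_{(s,x)}\ell^x(s).
\end{equation}
Here $\ell$ is the local time and the last term is a two-parameter Young integral \cite{young}. The main hypothesis is that $G=G^B$ and its random walk approximations satisfy
\begin{equation}\label{holder}
|G(t,x)-G(s,x)-G(t,y)+G(s,y)|\le C|t-s|^a|x-y|^b,
\end{equation}
with constraints on the exponents which amount to $a/2+b>1$. In particular $b>1/2$ is needed however smooth $G$ is in time.

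Ohashi, Shamarova and Shamarov \cite{OSS} prove a formula of this type for continuous semimartingales, with the same exponents. They also treat gradients of finite mixed $(p,q)$-variation, where in the Brownian case $p<4/3$ and $q<2$. To our knowledge these are the widest ranges in which the path-dependent formula is known. Saporito \cite{saporito} gives a functional Meyer--Tanaka formula. Bouchard, Loeper and Tan \cite{BLT} characterize when a functional with one vertical derivative has the expected weak Dirichlet decomposition, without representing the orthogonal part by local time.

The aim of this article is to find the exact range of validity of \eqref{intro1}. Only rectangles of parabolic shape turn out to matter. Let $[g]_j$ be the largest oscillation of a function $g$ over distances at most $2^{-j}$ within a given compact interval, and set
\[
v_j(G):=2^{-j}\sup_{t_0\le\dots\le t_{4^j}}\ \sum_{i=1}^{4^j}\big[G(t_i,\cdot)-G(t_{i-1},\cdot)\big]_j .
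\]
Our condition is
\begin{equation}\label{dini}
\sum_{j\ge0}v_j(G)<\infty .
\end{equation}
It follows from \eqref{holder} when $2a+b>1$, and from finite mixed $(p,q)$-variation when $p,q<2$. For instance, on the diagonal $a=b$ the threshold moves from $2/3$ to $1/3$. For $a>1/2$ no H\"older regularity in space is required.

Our first result, Theorem \ref{integral}, integrates every adapted field satisfying \eqref{dini} against the local time of a continuous semimartingale. Theorem \ref{occupation} shows that the occupation time integrals of \cite{LOS1} converge to this integral uniformly in probability, under \eqref{dini} and its discrete counterpart. It assumes neither weak nor horizontal differentiability. We deduce our main result, Theorem \ref{main}, which extends Theorem 5.1 of \cite{LOS1} to the new range. The separate assumptions of \cite{LOS1} on the variation in space are no longer needed. Theorem \ref{semi} is a version for continuous semimartingales, in which the gradient may be discontinuous in space.

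In the second part we show that \eqref{dini} cannot be improved. Let $(\theta_j)$ be a non-summable sequence which decreases regularly. Theorem \ref{counter} provides a functional with zero horizontal derivative which meets all the other assumptions of Theorem \ref{main}, and such that $v_j(G^c)\le C\theta_j$ for every path $c$. Its gradient also satisfies \eqref{holder} on the line $2a+b=1$, $a>0$, and has finite joint $2$-variation. Nevertheless, the left-hand side of \eqref{intro1} exceeds the right-hand side by $t$, almost surely. Thus \eqref{holder} guarantees the formula if and only if $2a+b>1$, and finite joint $q$-variation guarantees it if and only if $q<2$.

Let us indicate the origin of the tools. The quantity $v_j$ is a two-parameter relative of the modulus of variation of Chanturiya \cite{chanturiya}. For fields which are piecewise constant in time, our integral is that of \cite{BY}. We pass to the limit along stopping times of the kind used by Karandikar \cite{karandikar}. The error is split into a martingale and a pathwise term, as in the stochastic sewing lemma of L\^e \cite{le}. The parabolic exchange between time and space regularity is familiar from regularization by noise \cite{CG}. The counterexample is in the spirit of Whitney's function which is not constant on a connected set of critical points \cite{whitney}.

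Section \ref{prelim} fixes the notation and recalls what we use from \cite{LOS,LOS1}. Section \ref{secint} constructs the integral. Section \ref{secocc} treats occupation times and weakly differentiable functionals, and Section \ref{secsemi} treats semimartingales. Optimality is proved in Section \ref{secopt}.

\section{Preliminaries}\label{prelim}

We fix $0<T<\infty$ and a complete stochastic basis satisfying the usual conditions. We write $Y^*:=\sup_{t\le T}|Y(t)|$, and ``ucp'' stands for uniform convergence on $[0,T]$ in probability. The letter $C$ denotes constants which may change between occurrences. For standard facts on continuous semimartingales we refer to \cite{RY}.

Let $D$ be the space of real c\`adl\`ag paths on $[0,T]$. For $c\in D$ we put $c_t:=c(\cdot\wedge t)$ and $\bt(c_t,x):=c\one_{[0,t)}+x\one_{[t,T]}$. A \emph{functional} is a Borel map $F$ on $[0,T]\times D$ with $F_t(c)=F_t(c_t)$. Its continuity refers to the distance $|t-s|+\|c_t-d_s\|_\infty$. We write $F\in\mathcal C^1$ if $x\mapsto F_t(\bt(c_t,x))$ is continuously differentiable for all $(t,c)$, and we denote the derivative by $G^c(t,x)$. The following hypothesis is taken from \cite{LOS1}.

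\medskip
\noindent\textbf{Assumption L1:} If $\|c^n-c\|_\infty\to0$, then $G^{c^n}\to G^c$ uniformly on $[0,T]\times[-R,R]$ for every $R>0$.
\medskip

Let $B$ be a standard Brownian motion and let $\mathbf B^2$ be the space of c\`adl\`ag processes $Y$, adapted to its augmented filtration, with finite norm $\|Y^*\|_{L^2}$. Set $T^k_0:=0$,
\[
T^k_n:=\inf\{t>T^k_{n-1};\ |B(t)-B(T^k_{n-1})|=2^{-k}\},\qquad N^k(t):=\max\{n;\ T^k_n\le t\},
\]
and $A^k(t):=B(T^k_{N^k(t)})$. Then $|A^k-B|\le2^{-k}$. Since $B$ is constant on no interval, the mesh of the partition $\mathcal T^k:=(T^k_n\wedge T)_{n\ge0}$ tends to zero a.s. By Lemma 2.1 in \cite{LOS}, $A^k$ is a square-integrable martingale in its own augmented filtration $\mathbb F^k$, and its angle bracket $\langle A^k\rangle$ is absolutely continuous. By the Burkholder--Davis--Gundy inequality,
\begin{equation}\label{count}
[A^k](T)=4^{-k}N^k(T)\quad\text{is bounded in }L^2(\PP),\text{ uniformly in }k .
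\end{equation}

For $x$ in the cell $((i-1)2^{-k},i2^{-k}]$, $i\in\mathbb Z$, the discrete gradient and the occupation time are
\begin{align*}
g^k(s,x)&:=2^k\big\{F_s(\bt(A^k_s,i2^{-k}))-F_s(\bt(A^k_s,(i-1)2^{-k}))\big\},\\
\mathbb L^{k,x}(t)&:=2^k\int_0^t\one_{\{A^k(s-)=i2^{-k}\}}\,d\langle A^k\rangle(s).
\end{align*}
In \cite{LOS1}, $g^k$ is denoted by $\nabla^{\mathcal F,k,v}F$. It is the average of $G^{A^k}(s,\cdot)$ over the cell. The occupation time integral is
\begin{equation}\label{Qk}
\begin{split}
Q^k(t)&:=\int_0^t\!\!\int_\R g^k(s,x)\,d_{(s,x)}\mathbb L^{k,x}(s)\\
&:=\sum_{x\in2^{-k}\mathbb Z}\int_0^tg^k(s,x)\,d_s\big(\mathbb L^{k,x}-\mathbb L^{k,x-2^{-k}}\big)(s)=-2^k\int_0^t\zeta^k\,d\langle A^k\rangle,
\end{split}
\end{equation}
where $\zeta^k(s):=g^k(s,A^k(s-)+2^{-k})-g^k(s,A^k(s-))$. The horizontal operators are
\[
\mathcal D^{k,h}(s):=4^k\big\{F_s(A^k_{T^k_{n-1}})-F_{T^k_{n-1}}(A^k_{T^k_{n-1}})\big\}\ \text{ on }(T^k_{n-1},T^k_n],\qquad \mathbb D^{k,h}:=\mathcal D^{k,h}\frac{d\langle A^k\rangle}{ds}.
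\]
The processes $\zeta^k$ and $\mathcal D^{k,h}$ are $\mathbb F^k$-predictable (Lemma 3.1 in \cite{LOS1}).

Let $\mathbf F^k:=F_{T^k_n}(A^k_{T^k_n})$ on $[T^k_n,T^k_{n+1})$. Suppose that
\begin{equation}\label{integrability}
\E[\mathbf F^k](T)+\E\int_0^T\big(|\mathcal D^{k,h}|+|\zeta^k|\big)\,d\langle A^k\rangle<\infty,\qquad k\ge1 .
\end{equation}
Then, by Lemma 3.2 in \cite{LOS1}, there is a square-integrable $\mathbb F^k$-martingale $M^k$ such that
\begin{equation}\label{decomp}
\mathbf F^k(t)=F_0(B_0)+M^k(t)+\int_0^t\mathbb D^{k,h}(s)\,ds-\frac12Q^k(t).
\end{equation}

We refer to Section 2 of \cite{LOS1} for the general notion of weak differentiability. We only need the following case of the definition. A continuous process $F(B)\in\mathbf B^2$ is weakly differentiable if $\mathbf F^k\to F(B)$ weakly in $\mathbf B^2$, $\sup_k\E[\mathbf F^k](T)<\infty$, and the processes
\begin{equation}\label{quotient}
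\sum_{n\ge1}\frac{\Delta\mathbf F^k(T^k_n)}{\Delta A^k(T^k_n)}\one_{[T^k_n,T^k_{n+1})}
\end{equation}
converge weakly in $L^2(\PP\times Leb)$. The next assumption collects the hypotheses of Theorem 5.1 in \cite{LOS1} which do not concern the regularity of the gradient.

\medskip
\noindent\textbf{Assumption W:} Condition \eqref{integrability} holds, and $F(B)\in\mathbf B^2$ is continuous and weakly differentiable, with derivative $\mathcal DF$. Weakly in $\mathbf B^2$, we have $\mathbf F^k\to F(B)$ and $M^k\to\int\mathcal DF\,dB$ (that is, $(\mathbf F^k)$ is a stable imbedded discrete structure). Moreover, $\mathbb D^{k,h}$ converges weakly in $L^1(\PP\times Leb)$ to a process $\mathcal D^hF$.
\medskip

That theorem asserts \eqref{intro1} for $F\in\mathcal C^1$ under L1, W and two further assumptions, L2.1 and L2.2. These require bounds on the $p$-variation of $G^B$ and $g^k$ in space. They also require \eqref{holder} for $G^B$ and, uniformly in $k$, for $g^k$, on compact sets and with exponents such that
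\[
\alpha+a>1,\qquad\frac{1-\alpha}{2+\delta}+b>1\qquad\text{for some }\alpha\in(0,1),\ \delta>0 .
\]
Such $\alpha$ and $\delta$ exist precisely when $a/2+b>1$.

\section{Parabolic variation and local time integrals}\label{secint}

In this section we introduce the regularity class and we construct the integral on it.

\subsection{Parabolic variation}
For $R>0$, $j\ge0$ and $g:\R\to\R$, let
\[
[g]_j:=\sup\{|g(x)-g(y)|;\ x,y\in[-R,R],\ |x-y|\le2^{-j}\}.
\]
Clearly $[g]_{j+1}\le[g]_j\le2[g]_{j+1}$. For a function $G$ on $[0,T]\times\R$ we write $G(t):=G(t,\cdot)$.

\begin{definition}
The \textbf{parabolic variation} of $G$ at scale $2^{-j}$ is
\[
v^R_j(G):=2^{-j}\sup_{0\le t_0\le\dots\le t_{4^j}\le T}\ \sum_{i=1}^{4^j}[G(t_i)-G(t_{i-1})]_j .
\]
We set $\|G\|_R:=\sup_{t\le T}[G(t)]_0+\sum_{j\ge0}v^R_j(G)$.
\end{definition}

We drop $R$ when it is fixed. Each $v_j$ is subadditive and vanishes on functions of time alone, and $v_j(G)\le2^{j+1}\sup_t[G(t)]_0$. For every non-decreasing map $\lambda:[0,T]\to[0,T]$,
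\begin{equation}\label{timechange}
v_j(G\circ\lambda)\le v_j(G).
\end{equation}
By forming groups of $4^j$ intervals we see that, for any $N$ and any $t_0\le\dots\le t_N$,
\begin{equation}\label{group}
2^{-j}\sum_{i=1}^N[G(t_i)-G(t_{i-1})]_j\le(1+4^{-j}N)\,v_j(G).
\end{equation}

The mixed $(p,q)$-variation of $G$ is the supremum, over all grids $\{t_i\}\times\{x_l\}$ in $[0,T]\times[-R,R]$, of
\[
\Big(\sum_l\Big(\sum_i|\Delta_i\Delta_lG(t_i,x_l)|^p\Big)^{q/p}\Big)^{1/q},
\]
where $\Delta_i\Delta_l$ is the rectangular increment. For $p=q$ it is called the joint $q$-variation.

\begin{proposition}\label{sufficient}
\textup{(i)} If \eqref{holder} holds on $[0,T]\times[-R,R]$ with $a\in(0,1]$ and $b\in[0,1]$, then $v_j(G)\le CT^a2^{-j(2a+b-1)}$.

\textup{(ii)} Suppose that the mixed $(p,q)$-variation of $G$ is at most $K$, where $1\le p,q<2$. Then $v_j(G)\le C_{q,r}K2^{-j(2/r-1)}$ for every $r$ with $p\vee q<r<2$.
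\end{proposition}

\begin{proof}
For (i), note that $[G(t)-G(s)]_j\le C|t-s|^a2^{-jb}$ and $\sum_{i\le4^j}|t_i-t_{i-1}|^a\le4^{j(1-a)}T^a$.

For (ii) we may take $K=1$. Fix $t_0\le\dots\le t_{4^j}$ and put $w_i(x):=G(t_i,x)-G(t_{i-1},x)$. Since $r>p$, the path $x\mapsto w(x)$ has $q$-variation at most $1$ for the $\ell^r$-norm $|\cdot|_r$. Let $u(x)\in[0,1]$ be the $q$-th power of its $q$-variation on $[-R,x]$. Then $|w(x)-w(y)|_r\le|u(x)-u(y)|^{1/q}$.

Classify the points $x$ according to the dyadic subinterval of $[0,1]$ of length $2^{-n}$ which contains $u(x)$. Choose one point in each class, and let $x_n(x)$ be the one chosen in the class of $x$. The point $x_0$ does not depend on $x$, and $w(x_n(x))\to w(x)$. As $x$ varies, $w(x_n(x))-w(x_{n-1}(x))$ takes at most $2^n$ values, each of norm at most $2^{-(n-1)/q}$. Hence
\[
\Big(\sum_i\sup_x|w_i(x)-w_i(x_0)|^r\Big)^{1/r}\le\sum_{n\ge1}2^{n/r}2^{-(n-1)/q}<\infty .
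\]
H\"older's inequality gives $\sum_i[w_i]_j\le C_{q,r}4^{j(1-1/r)}$, which is the claim.
\end{proof}

\subsection{Construction of the integral}
Let $X=X(0)+M+Z$ be a continuous semimartingale, where $M$ is a continuous local martingale and $Z$ has finite variation $|Z|$. Let $\ell$ be its right-continuous local time.

A \emph{field} is a random function $G(t,x)$, jointly measurable for the progressive $\sigma$-algebra in $(\omega,t)$ and the Borel $\sigma$-algebra in $x$, such that every $G(t)$ is locally bounded. The suprema defining $v_j(G)$ are random variables by the measurable projection theorem. We denote by $\mathbb V$ the space of fields with $\|G\|_R<\infty$ a.s for every $R$.

A \emph{random partition} $\pi=(\sigma_i)$ is a non-decreasing sequence of stopping times which starts at $0$ and is eventually equal to $T$. We put $\pi(t):=\max\{\sigma_i;\ \sigma_i\le t\}$ and $G^\pi(t):=G(\pi(t))$. The Riemann sum of a field $G$ along $\pi$ is
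\begin{equation}\label{riemann}
\Lambda^\pi_t(G):=2\int_0^tG(\pi(s),X(s))\,dX(s)-2\sum_i\int_{X(\sigma_i\wedge t)}^{X(\sigma_{i+1}\wedge t)}G(\sigma_i,y)\,dy .
\end{equation}
If $G(\sigma_i)=\one_{(x,y]}$, Tanaka's formula shows that the $i$-th interval contributes the increment of $\ell^y-\ell^x$ over $[\sigma_i\wedge t,\sigma_{i+1}\wedge t]$. In general, \eqref{riemann} is the sum of the Bouleau--Yor integrals
\[
\int_\R G(\sigma_i,x)\,d_x\big(\ell^x(\sigma_{i+1}\wedge t)-\ell^x(\sigma_i\wedge t)\big).
\]
Two properties are immediate from \eqref{riemann}. The sum vanishes if $G$ does not depend on $x$, and $\Lambda^{\pi'}(G^\pi)=\Lambda^\pi(G)$ if $\pi'$ refines $\pi$.

We first work with partitions fitted to $X$. Let $\kappa(t):=t+[M](t)+|Z|(t)$.

\begin{lemma}\label{partitions}
There are nested random partitions $\Pi_0\subset\Pi_1\subset\cdots$ such that, for every interval $[u,u']$ of $\Pi_j$,
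\begin{equation}\label{small}
\kappa(u')-\kappa(u)\le4^{-j},\qquad\sup_{u\le s\le u'}|X(s)-X(u)|\le2^{-j}.
\end{equation}
Moreover, if $N_j$ is the number of intervals of $\Pi_j$, then $\Xi:=1+\sup_{j\ge0}4^{-j}N_j<\infty$ a.s.
\end{lemma}

\begin{proof}
Let $\Pi_{-1}:=\{0,T\}$. The successor of a point $u<T$ in $\Pi_j$ is the first $s>u$ such that $s\in\Pi_{j-1}$, or $\kappa(s)-\kappa(u)=4^{-j}$, or $|X(s)-X(u)|=2^{-j}$. By uniform continuity, $T$ is reached after finitely many steps. Counting the three kinds of points, we get
\[
4^{-j}N_j\le\tfrac14\,4^{-(j-1)}N_{j-1}+\kappa(T)+\Sigma_j,
\]
where $\Sigma_j$ is the sum of the squared increments of $X$ along $\Pi_j$. It suffices to show that $\sup_j\Sigma_j<\infty$ a.s. By It\^o's formula,
\[
\Sigma_j=[M](T)+2\int_0^T\big(X(s)-X(\Pi_j(s))\big)\,dX(s).
\]
The integrand is bounded by $2^{-j}$, so the $dZ$-integrals tend to zero. If we stop when $[M]$ reaches a level $L$, the $dM$-integrals have second moments at most $4^{-j}L$. Therefore they also tend to zero a.s.
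\end{proof}

\begin{theorem}\label{integral}
For every $G\in\mathbb V$, the sums $\Lambda^{\Pi_j}(G)$ converge ucp to a continuous adapted process
\[
\Lambda_t(G)=:\int_0^t\!\!\int_\R G(s,x)\,d_{(s,x)}\ell^x(s).
\]
The map $\Lambda$ is linear and has the following properties.

\smallskip
\noindent\textup{(i)} For all $R,r>0$ and $z\ge1$,
\[
\PP\big\{\Lambda(G)^*>32zr,\ \Xi\|G\|_R\le r,\ X^*\le R\big\}\le2e^{-z^2/2}.
\]
In particular, $\Lambda(G)=0$ a.s on the event where $G$ does not depend on $x$.

\smallskip
\noindent\textup{(ii)} For every field $G$ and every random partition $\pi$, we have $G^\pi\in\mathbb V$ and $\Lambda(G^\pi)=\Lambda^\pi(G)$.

\smallskip
\noindent\textup{(iii)} Let $G^n,G\in\mathbb V$. Suppose that, for all $R,\eta>0$, $\sup_t[G^n(t)-G(t)]_0\to0$ in probability and
\[
\lim_{m\to\infty}\limsup_{n\to\infty}\PP\Big\{\sum_{j\ge m}v^R_j(G^n)>\eta\Big\}=0 .
\]
Then $\Lambda(G^n)\to\Lambda(G)$ ucp.

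\smallskip
\noindent\textup{(iv)} Let $G\in\mathbb V$, and suppose that $t\mapsto G(t)$ is a.s continuous for $[\cdot]_0$, for every $R$. Then $\Lambda^{\pi_n}(G)\to\Lambda(G)$ ucp along any random partitions $\pi_n$ whose mesh tends to zero in probability.
\end{theorem}

\begin{proof}
Let $j\ge1$ and define
\[
H_j(s,x):=\big(G^{\Pi_j}-G^{\Pi_{j-1}}\big)(s,x)-\big(G^{\Pi_j}-G^{\Pi_{j-1}}\big)\big(s,X(\Pi_{j-1}(s))\big).
\]
By the two properties noted after \eqref{riemann},
\[
\Lambda^{\Pi_j}(G)-\Lambda^{\Pi_{j-1}}(G)=\Lambda^{\Pi_j}(H_j)=K_j+P_j .
\]
Here $K_j:=2\int H_j(s,X(s))\,dM(s)$, and $P_j$ collects the $dZ$-integral and the $dy$-integrals. We estimate these terms pathwise on $\{X^*\le R\}$.

Take an interval $[u,u']$ of $\Pi_{j-1}$, and let $u=s_0<\dots<s_n=u'$ be the points of $\Pi_j$ in it. Put
\[
f_l:=G(s_l)-G(s_{l-1}),\qquad\delta_l(x):=f_l(x)-f_l(X(u)),\qquad e(u):=\sum_{l=1}^{n-1}[f_l]_j .
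\]
On $[s_i,s_{i+1})$ we have $H_j(s)=\delta_1+\dots+\delta_i$. By \eqref{small}, every $x$ in the interval $X([u,u'])$ is within $2^{-(j-1)}$ of $X(u)$. For such $x$ we get $|\delta_l(x)|\le[f_l]_{j-1}\le2[f_l]_j$. Consequently $|H_j(s,X(s))|\le2e(u)$ on $[u,u')$, and \eqref{small} gives
\[
\int_u^{u'}|H_j(s,X(s))|\,d|Z|(s)\le4\cdot2^{-j}e(u),\qquad\Big(\int_u^{u'}H_j(s,X(s))^2\,d[M](s)\Big)^{1/2}\le4\cdot2^{-j}e(u).
\]
Exchanging the order of summation, we also have, for every $t$,
\[
\Big|\sum_{i=0}^{n-1}\int_{X(s_i\wedge t)}^{X(s_{i+1}\wedge t)}H_j(s_i,y)\,dy\Big|=\Big|\sum_{l=1}^{n-1}\int_{X(s_l\wedge t)}^{X(u'\wedge t)}\delta_l(y)\,dy\Big|\le8\cdot2^{-j}e(u).
\]
By \eqref{group}, $2^{-j}\sum_ue(u)\le\Xi\,v_j(G)$. Summing over the intervals of $\Pi_{j-1}$, we obtain
\begin{equation}\label{level}
P_j^*\le24\,\Xi\,v_j(G),\qquad[K_j](T)^{1/2}\le8\,\Xi\,v_j(G).
\end{equation}

For $j=0$ we write $\Lambda^{\Pi_0}(G)=\Lambda^{\Pi_0}(H_0)=K_0+P_0$, where $H_0(s,x):=G^{\Pi_0}(s,x)-G^{\Pi_0}(s,X(\Pi_0(s)))$. On each interval of $\Pi_0$, each of the three quantities estimated above is at most $\sup_t[G(t)]_0$. Hence \eqref{level} holds for $j=0$ with $\sup_t[G(t)]_0$ in place of $v_j(G)$.

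Since $R$ is arbitrary, $\sum_jP_j$ converges uniformly a.s to a process $P$. Likewise $\sum_jH_j(\cdot,X)$ converges a.s in $L^2(d[M])$, so $\sum_jK_j$ converges ucp to a continuous local martingale $K$. This proves the convergence, with $\Lambda(G)=P+K$ and
\[
P^*\le24\,\Xi\|G\|_R,\qquad[K](T)^{1/2}\le8\,\Xi\|G\|_R\qquad\text{on }\{X^*\le R\}.
\]
The exponential inequality $\PP\{K^*>x,\ [K](T)\le y\}\le2e^{-x^2/(2y)}$ yields the bound in (i). For the last assertion of (i), let $z\to\infty$ with $zr$ fixed.

For (ii), the bound $v_j(G^\pi)\le2^{-j}\sum_i[G(\sigma_{i+1})-G(\sigma_i)]_0$ shows that $G^\pi\in\mathbb V$. Let $\sigma^j_i$ be the first point of $\Pi_j$ in $[\sigma_i,T]$. Then $\Lambda^{\Pi_j}(G^\pi)$ is given by \eqref{riemann}, with the function $G(\sigma_i)$ used on $[\sigma^j_i,\sigma^j_{i+1})$ instead of $[\sigma_i,\sigma_{i+1})$. For each $\omega$ there are finitely many such functions, and they are bounded on the range of $X$. By \eqref{small}, the $dy$-terms converge uniformly, and the integrands converge in $L^2(d\kappa)$, to those of $\Lambda^\pi(G)$. This proves (ii).

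Under the assumptions of (iii),
\[
\|G^n-G\|_R\le2^{m+1}\sup_t[G^n(t)-G(t)]_0+\sum_{j\ge m}\big(v_j(G^n)+v_j(G)\big)
\]
for every $m$. Hence $\|G^n-G\|_R\to0$ in probability, and (i) applies. Finally, (iv) follows from (ii), from (iii) with $G^n=G^{\pi_n}$, and from \eqref{timechange}.
\end{proof}

\begin{remark}\label{youngremark}
Let $G\in\mathbb V$ be such that $G(t,x)-G(t,0)$ is jointly continuous. By Tanaka's formula, a double Riemann--Stieltjes sum of $G$ against $\ell$ is the sum \eqref{riemann} for an approximation of $G$ by step functions of $x$. As the mesh in space tends to zero, it converges in probability to $\Lambda^\pi_t(G)$. By (iv), $\Lambda_t(G)$ is the iterated limit of the double sums. It therefore coincides with the two-parameter Young integral whenever the latter exists as the limit of these sums.
\end{remark}

\section{Occupation times, local times and weak differentiability}\label{secocc}

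We now take $X=B$ and identify the limit of \eqref{Qk}. The following two assumptions replace L2.1 and L2.2.

\medskip
\noindent\textbf{Assumption P1:} Almost surely, $G^B(t,x)-G^B(t,0)$ is jointly continuous and $\sum_jv^R_j(G^B)<\infty$ for every $R$.

\medskip
\noindent\textbf{Assumption P2:} For all $R,\eta>0$,
\[
\lim_{m\to\infty}\limsup_{k\to\infty}\PP\Big\{\sum_{j=m}^kv^R_j(g^k)>\eta\Big\}=0 .
\]

\begin{lemma}\label{comparison}
Let $F\in\mathcal C^1$, $a\in(0,1]$, $b\in[0,1]$ and $2a+b>1$. Suppose that, on each compact set, \eqref{holder} holds a.s for $G^B$, and holds a.s for $g^k$ at the points $x,y\in2^{-k}\mathbb Z$ with a constant independent of $k$. Then P1 and P2 hold. In particular, Assumptions L2.1 and L2.2 of \cite{LOS1} imply P1 and P2.
\end{lemma}

\begin{proof}
The function $G^B(t,x)-G^B(t,0)$ is continuous in $x$, and by \eqref{holder} it is continuous in $t$ locally uniformly in $x$. Together with Proposition \ref{sufficient}(i), this gives P1. If $j\le k$ and $|x-y|\le2^{-j}$, the right endpoints of the cells containing $x$ and $y$ are also within $2^{-j}$ of each other. Since $g^k$ is constant on cells, the proof of Proposition \ref{sufficient}(i) gives $v_j(g^k)\le C2^{-j(2a+b-1)}$ for $j\le k$. This gives P2.
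\end{proof}

\begin{theorem}\label{occupation}
If $F\in\mathcal C^1$ satisfies L1, P1 and P2, then
\[
\lim_{k\to\infty}\int_0^\cdot\!\!\int_\R g^k(s,x)\,d_{(s,x)}\mathbb L^{k,x}(s)=\int_0^\cdot\!\!\int_\R G^B(s,x)\,d_{(s,x)}\ell^x(s)\qquad\text{ucp}.
\]
\end{theorem}

\begin{proof}
We write $\epsilon=2^{-k}$, $T_n=T^k_n$ and $x_n=B(T_n)$. The notation $Y^k\approx\tilde Y^k$ means that $Y^k-\tilde Y^k\to0$ ucp. Pathwise estimates are made on $\{B^*+1\le R\}$, where $R$ is arbitrary.

Recall that $g^k$ is a cell average of $G^{A^k}$. By L1 and the continuity in P1,
\begin{equation}\label{unif}
\sup_{s\le T}[g^k(s)-G^B(s)]_0\to0\quad\text{and}\quad\sup_{s\le T}[g^k(s)]_k\to0\qquad\text{a.s.}
\end{equation}
For $n\le N^k(T)+1$, put
\[
\xi_n:=g^k(T_{n-1},x_{n-1}+\epsilon)-g^k(T_{n-1},x_{n-1}),
\]
and put $\xi_n:=0$ for larger $n$. By \eqref{unif}, $\eta_k:=\sup_{s\le T}|\zeta^k(s)|+\max_n|\xi_n|\to0$ a.s. In particular, $Q^k$ is a.s well defined for all large $k$.

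\smallskip
\emph{Step 1: change of clock.} Fix $\eta>0$. The $\mathbb F^k$-martingale
\[
\epsilon^{-1}\int_0^\cdot\zeta^k\one_{\{|\zeta^k|\le\eta\}}\,d\big([A^k]-\langle A^k\rangle\big)
\]
has quadratic variation at most $\eta^2[A^k]$. By Doob's inequality and \eqref{count}, its supremum has $L^2$-norm at most $C\eta$. The truncation has no effect on $\{\eta_k\le\eta\}$. Letting $k\to\infty$ and then $\eta\to0$, we get
\[
Q^k\approx-\epsilon\sum_{1\le n\le N^k(\cdot)}\zeta^k(T_n).
\]

\smallskip
\emph{Step 2: freezing the time variable.} By \eqref{group},
\[
\epsilon\sum_{1\le n\le N^k(T)}|\zeta^k(T_n)-\xi_n|\le\epsilon\sum_{1\le n\le N^k(T)}[g^k(T_n)-g^k(T_{n-1})]_k\le\big(1+[A^k](T)\big)v_k(g^k).
\]
The right-hand side tends to zero in probability by P2 and \eqref{count}. Thus $Q^k\approx-\epsilon\sum_{1\le n\le N^k(\cdot)}\xi_n$.

\smallskip
\emph{Step 3: passage to the Brownian local time.} During $[T_{n-1},T_n)$ the path $B$ stays in $(x_{n-1}-\epsilon,x_{n-1}+\epsilon)$. On this interval, $g^k(T_{n-1})$ is a constant plus $\xi_n\one_{(x_{n-1},\infty)}$. By \eqref{riemann} and Tanaka's formula,
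\[
\Lambda^{\mathcal T^k}_t(g^k)=-\sum_{n\ge1}\xi_n\big(\ell^{x_{n-1}}(T_n\wedge t)-\ell^{x_{n-1}}(T_{n-1}\wedge t)\big).
\]
Let $L_n:=\ell^{x_{n-1}}(T_n)-\ell^{x_{n-1}}(T_{n-1})$. Again by Tanaka's formula,
\[
L_n=\epsilon-\int_{T_{n-1}}^{T_n}\operatorname{sgn}(B(s)-x_{n-1})\,dB(s).
\]
Given the past at time $T_{n-1}$, the variable $L_n$ thus has mean $\epsilon$ and variance $\epsilon^2$, while $\xi_n$ is known. Put $\bar\xi_n:=\xi_n\one_{\{|\xi_n|\le\eta\}}$. Doob's inequality gives
\[
\E\sup_m\Big|\sum_{n\le m}\bar\xi_n(L_n-\epsilon)\Big|^2+\E\sup_n|\bar\xi_nL_n|^2\le6\eta^2\epsilon^2\,\E\big(N^k(T)+1\big)\le C\eta^2 .
\]
The second term on the left controls the last, incomplete, interval. We remove the truncation as in Step 1 and conclude that $Q^k\approx\Lambda^{\mathcal T^k}(g^k)$.

\smallskip
\emph{Step 4: the limit.} Let $H^k:=(g^k)^{\mathcal T^k}$, so that $\Lambda^{\mathcal T^k}(g^k)=\Lambda(H^k)$ by Theorem \ref{integral}(ii). The mesh of $\mathcal T^k$ tends to zero, so \eqref{unif} and P1 give $\sup_t[H^k(t)-G^B(t)]_0\to0$ a.s.

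For $j\le k$ we have $v_j(H^k)\le v_j(g^k)$ by \eqref{timechange}. For $j>k$, the triangle inequality and \eqref{group} give
\[
v_j(H^k)\le2^{-j}\sum_{n\ge1}\big[g^k(T_n\wedge T)-g^k(T_{n-1}\wedge T)\big]_k\le2^{k-j}\big(2+[A^k](T)\big)v_k(g^k).
\]
Hence, for $m\le k$,
\[
\sum_{j\ge m}v_j(H^k)\le\big(3+[A^k](T)\big)\sum_{j=m}^kv_j(g^k).
\]
By P2, \eqref{count} and Theorem \ref{integral}(iii), $\Lambda(H^k)\to\Lambda(G^B)$ ucp.
\end{proof}

We can now prove the main result. In view of Lemma \ref{comparison} and Remark \ref{youngremark}, it contains Theorem 5.1 of \cite{LOS1}.

\begin{theorem}\label{main}
Let $F\in\mathcal C^1$ satisfy L1, W, P1 and P2. Then, a.s for all $0\le t\le T$,
\[
F_t(B_t)=F_0(B_0)+\int_0^t\mathcal DF(s)\,dB(s)+\int_0^t\mathcal D^hF(s)\,ds-\frac12\int_0^t\!\!\int_\R\nabla_xF_s(\bt(B_s,x))\,d_{(s,x)}\ell^x(s).
\]
\end{theorem}

\begin{proof}
Fix $t$. For a bounded random variable $\xi$, the linear forms $Y\mapsto\E[\xi Y(t)]$ and $Y\mapsto\E[\xi\int_0^tY(s)\,ds]$ are continuous on $\mathbf B^2$ and on $L^1(\PP\times Leb)$, respectively. By \eqref{decomp} and W, the variables $-\frac12Q^k(t)$ converge weakly in $L^1(\PP)$ to
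\[
F_t(B_t)-F_0(B_0)-\int_0^t\mathcal DF(s)\,dB(s)-\int_0^t\mathcal D^hF(s)\,ds .
\]
They are uniformly integrable by the Dunford--Pettis theorem, and they converge in probability to $-\frac12\Lambda_t(G^B)$ by Theorem \ref{occupation}. Hence the two limits agree a.s. Both are continuous in $t$.
\end{proof}

\section{Functionals of continuous semimartingales}\label{secsemi}

In this section we replace Assumption W by the existence of Dupire's horizontal derivative. The driving noise can then be any continuous semimartingale, and $F$ need not belong to $\mathcal C^1$.

\medskip
\noindent\textbf{Assumption H1:} $F$ is continuous. There is a functional $\nabla^hF$, bounded on bounded sets and continuous in $c$ for each $t$, such that
\[
F_t(c_s)-F_s(c_s)=\int_s^t\nabla^hF_r(c_s)\,dr,\qquad s\le t,\ c\in D .
\]

\noindent\textbf{Assumption H2:} The maps $x\mapsto F_t(\bt(c_t,x))$ are locally Lipschitz. Their derivatives have a jointly Borel version $G^c(t,x)$ which is locally bounded in $x$, depends on $c$ only through its restriction to $[0,t)$, and satisfies L1. For continuous $c$, the map $t\mapsto G^c(t)$ is continuous for locally uniform convergence.

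\medskip
\noindent\textbf{Assumption P:} For every $R>0$, $\ \sum_{j\ge0}\sup_{\|c\|_\infty\le R}v^R_j(G^c)<\infty$.

\begin{theorem}\label{semi}
Let $F$ satisfy H1, H2 and P, and let $X$ be a continuous semimartingale with local time $\ell$. Then, a.s for all $0\le t\le T$,
\begin{equation}\label{ito}
\begin{split}
F_t(X_t)={}&F_0(X_0)+\int_0^tG^X(s,X(s))\,dX(s)+\int_0^t\nabla^hF_s(X_s)\,ds\\
&-\frac12\int_0^t\!\!\int_\R G^X(s,x)\,d_{(s,x)}\ell^x(s).
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
All terms are continuous, so we may fix $t$. Let $\pi=(t_i)$ be a deterministic partition of $[0,T]$ containing $t$, and let $Y(s):=X(\pi(s))$. As in \cite{dupire,cont}, we split each increment into a horizontal and a vertical part. Since $\bt(Y_{t_{i+1}},X(t_i))=Y_{t_i}$,
\[
F_{t_{i+1}}(Y)-F_{t_i}(Y)=\int_{t_i}^{t_{i+1}}\nabla^hF_s(Y)\,ds+\int_{X(t_i)}^{X(t_{i+1})}G^Y(t_{i+1},y)\,dy .
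\]
Put $H(s):=G^Y(t_{i+1})$ for $t_i\le s<t_{i+1}$, and $H(T):=G^Y(T)$. The restriction of $Y$ to $[0,t_{i+1})$ is known at time $t_i$. Therefore $H$ is a field, and $H=H^\pi$. Summing over $i$ and using \eqref{riemann} and Theorem \ref{integral}(ii), we get
\[
F_t(Y)-F_0(X_0)=\int_0^tH(s,X(s))\,dX(s)+\int_0^t\nabla^hF_s(Y)\,ds-\frac12\Lambda_t(H).
\]

Let the mesh of $\pi$ tend to zero. Then $Y\to X$ uniformly, and by H2, $H\to G^X$ uniformly on compact sets, a.s. Together with H1, this gives the convergence of the left-hand side and of the first two integrals. On $\{X^*\le R\}$, \eqref{timechange} yields
\[
v^R_j(H)\le v^R_j(G^Y)\le\sup_{\|c\|_\infty\le R}v^R_j(G^c).
\]
Since $v^R_j$ increases with $R$, Assumption P and Theorem \ref{integral}(iii) give $\Lambda(H)\to\Lambda(G^X)$.
\end{proof}

\begin{remark}
In \cite{OSS}, horizontal differentiability is imposed for every frozen terminal value $x$, and variation bounds are imposed along continuous paths only. Theorem \ref{integral} applies in that setting as well. Suppose that H2 holds and $G^X\in\mathbb V$. Suppose also that $\Phi(s,x):=F_s(\bt(X_s,x))$ is absolutely continuous in $s$, with a derivative $\dot\Phi$ which is locally bounded and continuous in $x$. For $t\in\pi$,
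\[
F_t(X_t)-F_0(X_0)=\int_0^tG^X(\pi(s),X(s))\,dX(s)+\sum_{t_i<t}\int_{t_i}^{t_{i+1}}\dot\Phi(s,X(t_{i+1}))\,ds-\frac12\Lambda^\pi_t(G^X).
\]
By Theorem \ref{integral}(iv), \eqref{ito} holds with $\dot\Phi(s,X(s))$ as the horizontal term. The optimality statements for the formula in the next section refer to the horizontal derivatives of Assumptions W and H1, not to this variant.
\end{remark}

\begin{example}
Let $\varphi:\R^2\to\R$ be continuous. Suppose that the supports of the functions $\varphi(u,\cdot)$ stay in a compact set when $u$ stays in a compact set, and let
\[
F_t(c):=\int_{-\infty}^{c(t)}\int_0^t\varphi(c(s),y)\,ds\,dy .
\]
Then $G^c(t,x)=\int_0^t\varphi(c(s),x)\,ds$ and $\nabla^hF_t(c)=\int_{-\infty}^{c(t)}\varphi(c(t),y)\,dy$. The bound \eqref{holder} holds with $(a,b)=(1,0)$, so \eqref{ito} holds. In Example 5.1 of \cite{LOS1} this formula is obtained for Brownian motion when $\varphi$ is H\"older continuous, with exponent larger than $1/2$ in the second variable.
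\end{example}

\begin{example}
Let $F_t(c):=f\big(\int_0^tc(s)\,ds,\,c(t)\big)$ with $f\in C^1(\R^2)$. Suppose that $\partial_2f$ is $\gamma$-H\"older in the first variable, uniformly on compact sets, for some $\gamma\in(1/2,1]$. Then \eqref{holder} holds with $(a,b)=(\gamma,0)$, and so does \eqref{ito}. No particular modulus of continuity in the second variable is needed.
\end{example}

\section{Optimality of the parabolic variation condition}\label{secopt}

Throughout this section $X=B$, and $(\theta_j)_{j\ge0}$ is a sequence of positive numbers such that
\begin{equation}\label{theta}
\theta_j/2\le\theta_{j+1}\le\theta_j,\qquad j\ge0 .
\end{equation}
A typical non-summable choice is $\theta_j=1/(j+1)$.

\begin{theorem}\label{counter}
Suppose that $\sum_j\theta_j=\infty$. There is a bounded and uniformly continuous functional $F\in\mathcal C^1$, with bounded gradient, which has the following properties.

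\smallskip
\noindent\textup{(i)} Uniformly in $c\in D$ and $R>0$, we have $v^R_j(G^c)\le C\theta_j$, the joint $2$-variation of $G^c$ is bounded, and $G^c$ satisfies \eqref{holder} for each $a\in(0,1/2]$ with $b=1-2a$.

\smallskip
\noindent\textup{(ii)} Assumptions L1, W, P1, H1 and H2 hold, with $\mathcal DF(s)=G^B(s,B(s))$, $\mathcal D^hF=0$ and $\nabla^hF=0$.

\smallskip
\noindent\textup{(iii)} Almost surely, for all $0\le t\le T$,
\[
F_t(B_t)=F_0(B_0)+\int_0^tG^B(s,B(s))\,dB(s)-\frac12\int_0^t\!\!\int_\R G^B(s,x)\,d_{(s,x)}\ell^x(s)+t .
\]
Moreover, with positive probability, $G^B$ vanishes identically and $F_t(B_t)=t$ for all $t$.
\end{theorem}

The functional is built from smooth functionals which have zero horizontal derivative and a small gradient, but are close to $t$ along Brownian paths. We describe these first.

Fix a smooth function $\phi$, supported in $[-1,1]$, with $0\le\phi\le1=\phi(0)$. The map $r\mapsto\E\phi(B(r))$ is not constant on $(0,1)$. Hence there is a smooth $1$-periodic function $\psi$, vanishing near the integers, such that
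\begin{equation}\label{normal}
-\int_0^1\psi'(r)\,\E\phi(B(r))\,dr=1 .
\end{equation}
For $n\ge1$, write $\rho=\rho_n:=2^{-n}$ and $z(t):=c(\rho^2\lfloor t/\rho^2\rfloor)$, and define
\[
U^n_t(c):=\rho^2\psi\Big(\frac t{\rho^2}\Big)\phi\Big(\frac{c(t)-z(t)}\rho\Big)-\int_0^t\psi'\Big(\frac s{\rho^2}\Big)\phi\Big(\frac{c(s)-z(s)}\rho\Big)ds .
\]
Its vertical gradient is
\[
\gamma_n(t,x):=\nabla_xU^n_t(\bt(c_t,x))=\rho\,\psi\Big(\frac t{\rho^2}\Big)\phi'\Big(\frac{x-z(t)}\rho\Big).
\]
We omit $c$ from the notation. In what follows, constants $C$ do not depend on $c$ or on the indices $j,k,m,n$.

\begin{lemma}\label{blocks}
The functionals $U^n$ are uniformly bounded, each of them is Lipschitz, and $U^n_t(c_s)=U^n_s(c_s)$ for $s\le t$. The map $(t,x)\mapsto U^n_t(\bt(c_t,x))$ is Lipschitz with constant $C$. Moreover,
\begin{equation}\label{closetot}
\E\sup_{t\le T,\,x\in\R}\big|U^n_t(\bt(B_t,x))-t\big|^2\le C\rho_n^2 .
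\end{equation}
\end{lemma}

\begin{proof}
The function $z$ is piecewise constant, and $\psi(\cdot/\rho^2)$ vanishes near its jumps. For fixed $x$, the map $t\mapsto\rho^2\psi(t/\rho^2)\phi((x-z(t))/\rho)$ is therefore continuously differentiable, with derivative $\psi'(t/\rho^2)\phi((x-z(t))/\rho)$. This gives the identity $U^n_t(c_s)=U^n_s(c_s)$ and, together with $|\gamma_n|\le C$, the Lipschitz bound in $(t,x)$. Boundedness and the Lipschitz property in $c$ are clear. The Lipschitz property in $(t,c)$ follows, because $U^n_t(c)-U^n_s(d)=U^n_t(c_t)-U^n_t(d_s)$ for $s\le t$.

The variables
\[
\xi_i:=-\int_0^1\psi'(r)\,\phi\Big(\frac{B((i+r)\rho^2)-B(i\rho^2)}\rho\Big)dr,\qquad i\ge0,
\]
are independent and bounded by $C$, and they have mean one by \eqref{normal}. Uniformly in $(t,x)$, the difference $U^n_t(\bt(B_t,x))-t$ is within $C\rho^2$ of $\rho^2\sum_{i<\lfloor t/\rho^2\rfloor}(\xi_i-1)$. Doob's inequality gives \eqref{closetot}.
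\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
\emph{Step 1: construction.} Let $n_0$ be a large integer, to be fixed in Step 3. Since $\sum_j\theta_j=\infty$, we can choose disjoint finite sets of integers $I_1,I_2,\ldots$ and weights $w_n$ such that
\[
\min I_m\ge2m+n_0,\qquad0\le w_n\le\theta_n,\qquad\sum_{n\in I_m}w_n=1 .
\]
Sums over $n$ will run over $\bigcup_mI_m$. Let $\chi$ be smooth with compact support and $\chi(y)=y$ on $[-1,1]$, and put $\chi_m(y):=2^{-m}\chi(2^my)$. We define
\[
S^m:=\sum_{n\in I_m}w_nU^n,\qquad Y^m:=S^{m+1}-S^m,\qquad F:=S^1+\sum_{m\ge1}\chi_m(Y^m).
\]
The series converges uniformly. By Lemma \ref{blocks}, $F$ is bounded and uniformly continuous, and $F_t(c_s)=F_s(c_s)$ for $s\le t$. Thus H1 holds with $\nabla^hF=0$.

Put $\alpha_0:=1$ and $\alpha_m(t,x):=\chi'\big(2^mY^m_t(\bt(c_t,x))\big)$, and let $\beta_n:=\alpha_{m-1}-\alpha_m$ for $n\in I_m$. Since $|\gamma_n|\le C\rho_n$, we may differentiate term by term and rearrange. We find that $F\in\mathcal C^1$ and
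\begin{equation}\label{series}
G^c=\sum_nw_n\beta_n\gamma_n .
\end{equation}
Each term is Lipschitz in $(t,x,c)$ and the series converges uniformly. Hence $G^c(t,x)$ is bounded and uniformly continuous in $(t,x,c)$, and L1 and H2 hold. Note that $|\beta_n|\le C$. For $n\in I_m$, the Lipschitz constant of $\beta_n$ in $(t,x)$ is at most $C2^m\le C\rho_n^{-1/2}$.

\smallskip
\emph{Step 2: proof of (i).} Let $s<t$, $\tau:=t-s$ and $\mu_n(\tau):=\min(1,\tau/\rho_n^2)$. As functions of $x$, write
\[
(\beta_n\gamma_n)(t)-(\beta_n\gamma_n)(s)=p_n+r_n,\qquad p_n:=\beta_n(t)\big(\gamma_n(t)-\gamma_n(s)\big),\quad r_n:=\big(\beta_n(t)-\beta_n(s)\big)\gamma_n(s).
\]
The function $\gamma_n(t)-\gamma_n(s)$ is bounded by $C\rho_n\mu_n(\tau)$, and its $x$-derivative by $C\mu_n(\tau)$. Therefore
\begin{equation}\label{pr}
|p_n|\le C\rho_n\mu_n(\tau),\qquad|p_n'|\le C\mu_n(\tau),\qquad|r_n|\le C\rho_n^{1/2}\tau,\qquad|r_n'|\le C .
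\end{equation}
Both $p_n$ and $r_n$ vanish outside two intervals of length $2\rho_n$.

Consider $4^j$ consecutive subintervals of $[0,T]$, with lengths $\tau_i$. We have $\sum_i\mu_n(\tau_i)\le C\min(4^j,4^n)$, and $[p_n]_j\le C\mu_n(\tau)\min(2^{-n},2^{-j})$ by \eqref{pr}. It follows that
\[
v_j(\beta_n\gamma_n)\le C\min(2^{j-n},4^{n-j})+C2^{-j}2^{-n/2}.
\]
By \eqref{theta}, $w_n\le\theta_j$ for $n\ge j$, $w_n\le2^{j-n}\theta_j$ for $n<j$, and $2^{-j}\le\theta_j/\theta_0$. Since also $w_n\le1$, summation in \eqref{series} gives $v_j(G^c)\le C\theta_j$.

Next let $a\in(0,1/2]$, $b=1-2a$ and $h=|x-y|$. We use the inequality $\min(u,h)\le u^{2a}h^b$ for $u\ge0$. By \eqref{pr}, the left-hand side of \eqref{holder} for $G^c$ is at most
\[
C\sum_n\Big(\mu_n(\tau)\min(\rho_n,h)+\min(\rho_n^{1/2}\tau,h)\Big)\le Ch^b\sum_n\big(\mu_n(\tau)\rho_n^{2a}+\rho_n^a\tau^{2a}\big)\le C_a\tau^ah^b .
\]
For the last bound, split the sum at $\rho_n=\sqrt\tau$.

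Finally, the square of the $2$-variation of a function $f$ of $x$ is at most $2\|f\|_\infty\|f'\|_{L^1}$. By \eqref{pr}, the $2$-variation of $G^c(t)-G^c(s)$ is at most
\[
C\sum_n\big(\rho_n\mu_n(\tau)+\rho_n^{3/4}\tau^{1/2}\big)\le C\tau^{1/2}.
\]
Squaring and summing over a partition of $[0,T]$, we bound the joint $2$-variation.

\smallskip
\emph{Step 3: proof of P1 and (iii).} Consider the increasing events
\[
E_m:=\Big\{\sup_{t,x}\big|S^l_t(\bt(B_t,x))-t\big|\le2^{-l-1}\ \text{for all }l\ge m\Big\}.
\]
By \eqref{closetot} and convexity, the supremum has second moment at most $C4^{-2l-n_0}$, where $C$ does not depend on $n_0$. Hence $\PP(E_m)\ge1-C4^{-m-n_0}$. We fix $n_0$ so that $\PP(E_1)>0$.

On $E_m$, and for $l\ge m$, we have $|Y^l|\le2^{-l}$ at every path $\bt(B_t,x)$. There $\chi_l(Y^l)=Y^l$, and $\sum_{l\ge m}Y^l$ telescopes to $t-S^m$. Therefore, on $E_m$ and for all $(t,x)$,
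\begin{equation}\label{telescope}
F_t(\bt(B_t,x))=t+\hat F^m_t(\bt(B_t,x)),\qquad\text{where }\hat F^m:=\sum_{1\le l<m}\big(\chi_l(Y^l)-Y^l\big).
\end{equation}
Since $\hat F^1=0$, this proves the last assertion of (iii).

The functional $\hat F^m$ satisfies H2, and it satisfies H1 with zero horizontal derivative. Its gradient is Lipschitz in $t$, uniformly in $(x,c)$. By Proposition \ref{sufficient}(i) with $(a,b)=(1,0)$, it satisfies P, so Theorem \ref{semi} applies to it. By \eqref{telescope}, the gradients of $F$ and $\hat F^m$ along $B$ coincide on $E_m$. Since $\PP(E_m)\to1$, Assumption P1 holds for $F$. The It\^o integrals of the two gradients coincide a.s on $E_m$, and so do their local time integrals, by Theorem \ref{integral}(i). Formula \eqref{ito} for $\hat F^m$ and \eqref{telescope} now give (iii) on each $E_m$, and hence almost surely.

\smallskip
\emph{Step 4: proof of W.} Since $F$ is horizontally constant, $\mathcal D^{k,h}=0$ and $\mathbf F^k=F(A^k)$. By uniform continuity, $\mathbf F^k\to F(B)$ in $\mathbf B^2$. The gradient is bounded, so $|\zeta^k|\le C$ and $[\mathbf F^k]\le C[A^k]$. This gives \eqref{integrability} and $\sup_k\E[\mathbf F^k](T)<\infty$. For $1\le n\le N^k(T)$, write
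\[
\Delta\mathbf F^k(T^k_n)=\int_{A^k(T^k_{n-1})}^{A^k(T^k_n)}G^{A^k}(T^k_n,y)\,dy=(h_n+e_n)\,\Delta A^k(T^k_n),\qquad h_n:=G^{A^k}\big(T^k_{n-1},A^k(T^k_{n-1})\big).
\]
By the uniform continuity of the gradient, $e^*_k:=\max_n|e_n|$ is bounded and tends to zero a.s. For the same reason, the processes \eqref{quotient} and $h^k:=\sum_nh_n\one_{(T^k_{n-1},T^k_n]}$ converge boundedly to $G^B(s,B(s))$ for $0<s\le T$. Thus $F(B)$ is weakly differentiable.

The process $\int h^k\,dA^k$ is an $\mathbb F^k$-martingale which differs from $\int h^k\,dB$ by at most $C2^{-k}$. Hence it converges in $\mathbf B^2$ to $\int G^B(s,B(s))\,dB(s)$. By \eqref{decomp}, $M^k-\int h^k\,dA^k$ is an $\mathbb F^k$-martingale of finite variation with jumps $e_n\Delta A^k(T^k_n)$. Its expected quadratic variation is at most $\E\big[(e^*_k)^2[A^k](T)\big]$, which tends to zero by \eqref{count}. By Doob's inequality, $M^k\to\int G^B(s,B(s))\,dB(s)$ in $\mathbf B^2$. This proves W and completes the proof.
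\end{proof}

In this example P2 is the only assumption of Theorem \ref{main} that fails. Regularity of the gradient along Brownian paths alone is therefore not sufficient. The next result shows that the summability in P1 cannot be relaxed either, because the Riemann sums themselves may diverge.

\begin{proposition}
Suppose that $\sum_j\theta_j=\infty$. There is a bounded continuous field $G$ which satisfies the bounds in Theorem \ref{counter}(i), and there are deterministic partitions $\pi_l$ with vanishing mesh, such that $\Lambda^{\pi_l}_T(G)\to-\infty$ a.s.
\end{proposition}

\begin{proof}
Let $\Gamma^m:=\sum_{n\in I_m}w_n\gamma_n$ be the gradient of $S^m$ along $B$. Theorem \ref{semi} applies to $S^m$, as it does to $\hat F^m$, and gives
\[
\Lambda_T(\Gamma^m)=2\int_0^T\Gamma^m(s,B(s))\,dB(s)-2S^m_T(B).
\]
Since $\Gamma^m\to0$ uniformly, \eqref{closetot} shows that $\Lambda_T(\Gamma^m)\to-2T$ in probability.

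We choose integers $m_1<J_1<m_2<J_2<\cdots$ in turn. First take $m_l$ such that $\PP\{\Lambda_T(\Gamma^{m_l})>-T\}\le2^{-l}$, and put $G_l:=\Gamma^{m_1}+\dots+\Gamma^{m_l}$. Let $\pi_l$ consist of $T$ and the multiples of $4^{-J_l}$ in $[0,T)$. By Theorem \ref{integral}(iv), we can take $J_l$ such that
\[
\PP\big\{|\Lambda^{\pi_l}_T(G_l)-\Lambda_T(G_l)|>1\big\}\le2^{-l}.
\]
Let $G:=\lim_lG_l$. It has the form \eqref{series} with $\beta_n\in\{0,1\}$, so the estimates of Step 2 apply. For $n\ge J_l$, the field $\gamma_n$ vanishes at the multiples of $4^{-J_l}$. Since $\min I_{m_i}\ge J_l$ for $i>l$, we have $\Lambda^{\pi_l}_T(G)=\Lambda^{\pi_l}_T(G_l)$. The Borel--Cantelli lemma concludes the proof.
\end{proof}

We end with the exact thresholds announced in the Introduction.

\begin{corollary}
Consider the functionals which satisfy H1 and H2. In each case below, the stated bound on $G^c$ is required on $[0,T]\times[-R,R]$, uniformly over $\|c\|_\infty\le R$, for every $R$.

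\smallskip
\noindent\textup{(i)} For a sequence satisfying \eqref{theta}, the bound $v^R_j(G^c)\le C_R\theta_j$ implies \eqref{ito} if and only if $\sum_j\theta_j<\infty$.

\smallskip
\noindent\textup{(ii)} For $a\in(0,1]$ and $b\in[0,1]$, the bound \eqref{holder} implies \eqref{ito} if and only if $2a+b>1$.

\smallskip
\noindent\textup{(iii)} For $q\ge1$, a bound on the joint $q$-variation implies \eqref{ito} if and only if $q<2$.

\smallskip
\noindent In the positive cases the formula holds for every continuous semimartingale. In the negative cases it fails for Brownian motion.
\end{corollary}

\begin{proof}
The positive statements follow from Theorem \ref{semi} and Proposition \ref{sufficient}. The negative ones follow from Theorem \ref{counter}. Indeed, if $2a+b\le1$, then \eqref{holder} with exponents $(a,1-2a)$ implies \eqref{holder} with exponents $(a,b)$ on compact sets. If $q\ge2$, the joint $q$-variation is at most the joint $2$-variation.
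\end{proof}

\end{document}
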